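\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\wsat}{wsat}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{prob}[theo]{Problem}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Weak Saturation of Complete Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weak saturation number $\wsat(n,K_{s,t})$ for $2\le s<t$ and
$n\ge 3t-3$. We prove that it equals $(s-1)n-\binom{s-1}{2}+(t-s)^2$ whenever
$t\le 2s$. For arbitrary $t$ we determine it up to an additive error smaller
than $(s-1)^2$, where the earlier bounds differed by $(s-1)(t-s-1)$. In
particular, the upper bound of Kronenberg, Martins, and Morrison is never tight
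when $s\ge3$ and $t\ge s+2$. Our lower bounds come from counting stresses along
the saturation process, combined with Whiteley's description of generic linear
dependencies in terms of matchings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}
\subsection{Three results on weak saturation}

Fix a graph $H$. A graph $G$ on $n$ vertices is \emph{weakly $H$-saturated} if
its missing edges can be added one at a time so that each of them creates a new
copy of $H$. The smallest number of edges in such a graph is denoted by
$\wsat(n,H)$. This parameter was introduced by Bollob\'as \cite{Bollobas}, whose
conjecture that $\wsat(n,K_r)=(r-2)n-\binom{r-1}{2}$ was proved by algebraic
methods \cite{Alon,Frankl,Kalai-rigid,Kalai-hyper}. For complete bipartite graphs
the following three results are known. We abbreviate
\[
\rho(n,s):=(s-1)n-\binom{s-1}{2}.
\]

\begin{prop}[Kalai \cite{Kalai-hyper}; Kronenberg--Martins--Morrison \cite{KMM}]
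\label{prop:balanced}
For $s\ge2$ and large $n$, we have $\wsat(n,K_{s,s})=\rho(n,s)$.
\end{prop}

\begin{prop}[Kronenberg--Martins--Morrison \cite{KMM}]\label{prop:KMM}
For $2\le s<t$ and large $n$,
\[
0\ \le\ \wsat(n,K_{s,t})-\rho(n,s)-\binom{t-s+1}{2}\ \le\ (s-1)(t-s-1).
\]
In particular, $\wsat(n,K_{s,s+1})=\rho(n,s)+1$.
\end{prop}

\begin{prop}[Miralaei--Mohammadian--Tayfeh-Rezaie \cite{MMT}]\label{prop:MMT}
For $t\ge3$ and $n\ge 2t-1$, we have $\wsat(n,K_{2,t})=n-2+\binom t2$.
\end{prop}

Thus the upper bound of Proposition \ref{prop:KMM} is attained for $s=2$ and for
$t=s+1$. The case of small $n$ is studied in \cite{AVZ,MMT}. To our knowledge,
the following problem, left open in \cite{KMM}, has not been solved for any pair
with $s\ge3$ and $t\ge s+2$.

\begin{prob}\label{prob:main}
Determine $\wsat(n,K_{s,t})$ for large $n$.
\end{prob}

\subsection{The exact value for $t\le 2s$, and the general case}

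Our first theorem solves Problem \ref{prob:main} whenever the two sides differ in
size by a factor of at most two.

\begin{theo}\label{thm:exact}
If $2\le s<t\le 2s$ and $n\ge 3t-3$, then
\[
\wsat(n,K_{s,t})=\rho(n,s)+(t-s)^2.
\]
\end{theo}

For $s\ge3$ and $s+2\le t\le 2s$ this value lies strictly between the two bounds
of Proposition \ref{prop:KMM}. For instance, $\wsat(n,K_{3,5})=2n+3$, whereas
those bounds are $2n+2$ and $2n+4$. The second theorem applies to all $s$ and $t$.

\begin{theo}\label{thm:general}
Let $2\le s<t$ and $n\ge 3t-3$, and let $b\in\{1,\dots,s-1\}$ be congruent to
$t-s$ modulo $s-1$. Then
\[
-(s-1)^2\ \le\ \wsat(n,K_{s,t})-\rho(n,s)-\frac{(t-s)(t+1)}{2}
\ \le\ -\frac{b(s+1-b)}{2}.
\]
\end{theo}

Consequently,
\[
\wsat(n,K_{s,t})=(s-1)n+\frac{t^2}{2}-\frac{(s-1)t}{2}+O(s^2),
\]
while Proposition \ref{prop:KMM} only places the coefficient of $-t$ between
$1/2$ and $s-1/2$. For $s=2$ the two bounds of Theorem \ref{thm:general}
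coincide and give the value in Proposition \ref{prop:MMT}. For $s\ge3$ and
$t>2s$ we do not obtain the exact value: a gap remains, which is smaller than
$(s-1)^2$ regardless of $t$. We expect the upper bound to be the truth
(Conjecture \ref{conj:exact}).

\subsection{Stresses and disjoint supports}

Kalai's method \cite{Kalai-rigid,Kalai-hyper} attaches to each step of a
saturation process a stress that involves the new edge. These stresses are
independent, so the number of steps is at most the dimension of the space of all
stresses. We exhibit further stresses that are independent of them. How many
there are depends on the process, through a sequence of linear dependencies of
generic vectors. The two sides of a copy of $K_{s,t}$ are disjoint, and this
restricts the supports of the dependencies. The restriction leads to a
Mantel-type count when $t\le2s$, and to a fractional matching argument in
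general.

Section \ref{sec:Prelim} collects the facts on generic dependencies that we need,
and Section \ref{sec:Stresses} converts a saturation process into a lower bound.
The construction that gives both upper bounds is in
Section \ref{sec:Construction}. Theorems \ref{thm:exact} and \ref{thm:general}
are proved in Sections \ref{sec:Exact} and \ref{sec:General}, respectively.

\section{Preliminaries on generic dependencies}\label{sec:Prelim}

Throughout the paper $2\le s<t$, and $V$ is a set of $n\ge s+t$ vertices. We put
\[
d:=s-1,\qquad u:=t-s,\qquad\mbox{so that}\qquad t-1=d+u.
\]
We write $z_+$ for $\max\{z,0\}$.

Choose vectors $x_v\in\R^d$, $v\in V$, whose coordinates are algebraically
independent over $\Q$. For $S\subseteq V$, let
\[
L_S:=\Big\{\alpha\in\R^V\ :\ \alpha(v)=0\mbox{ for }v\notin S,\quad
\sum_{v\in V}\alpha(v)x_v=0\Big\},
\]
and let $L:=L_V$. Any $d$ of the vectors $x_v$ are independent, so
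$\dim L_S=(|S|-d)_+$. If $|A|=s$, then $L_A$ is spanned by a vector $\alpha_A$
whose support is exactly $A$. We take its entries to be signed $d\times d$ minors.
The vectors $\alpha_A$ with $A\subseteq S$ span $L_S$.

For a subspace $U\subseteq L$ and a set $D\subseteq V$, denote by $U|_D$ the image
of $U$ under restriction to the coordinates in $D$. Then
\begin{equation}\label{eq:restrict}
\dim U|_D=\dim U-\dim (U\cap L_{V\setminus D}).
\end{equation}

\begin{defi}
The \emph{span} of a family $\F$ of $s$-subsets of $V$ is the linear span of the
vectors $\alpha_A$, $A\in\F$. The family is \emph{independent} if these vectors
are linearly independent.
\end{defi}

The next lemma is due to Whiteley \cite{Whiteley}; see also \cite{Athanasiadis},
and \cite[Section 5]{KNN} for its formulation as a Laman-type theorem in bipartite
rigidity. We include a short proof. It differentiates a generic stress, an idea
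familiar from global rigidity \cite{Connelly}.

\begin{lem}[Whiteley]\label{lem:Whiteley}
A family of $s$-subsets of $V$ is independent if and only if the union of any
$k\ge1$ of its members has at least $k+d$ elements.
\end{lem}

\begin{proof}
The condition is necessary because $\dim L_S=|S|-d$ for $|S|\ge d$. For the
converse, let $\F$ be a minimal dependent family and let $S$ be the union of its
members. We show that $\F$ spans $L_S$. This gives $|S|=|\F|+d-1$, so the
condition fails.

Write $\sum_{A\in\F}\omega_A=0$, where $\omega_A$ is a nonzero multiple of
$\alpha_A$. This dependence is unique up to scaling, and we may take all entries
of the $\omega_A$ to be rational functions over $\Q$ of the coordinates of the
$x_v$. By algebraic independence, the equations
\[
\sum_{v\in A}\omega_A(v)x_v=0\quad(A\in\F),\qquad\qquad \sum_{A\in\F}\omega_A=0
\]
are identities of rational functions. Differentiating with respect to the $i$th
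coordinate of $x_w$ yields
\begin{equation}\label{eq:diff}
\omega_A(w)e_i+\sum_{v\in A}\omega'_A(v)x_v=0\quad(A\in\F),\qquad\qquad
\sum_{A\in\F}\omega'_A=0,
\end{equation}
where $e_i$ is the $i$th unit vector and $\omega'_A$ is supported on $A$.

Let $\varphi\in\R^V$ be orthogonal to the span of $\F$. For each $A\in\F$ there is
a linear functional $\ell_A$ on $\R^d$ with $\varphi(v)=\ell_A(x_v)$ for all
$v\in A$. Apply $\ell_A$ to the first equation in (\ref{eq:diff}) and sum over
$A$. By the second equation we obtain $\sum_A\ell_A(e_i)\,\omega_A(w)=0$. This
holds for every $w$, so by uniqueness of the dependence $\ell_A(e_i)$ does not
depend on $A$. Hence all the functionals $\ell_A$ coincide, and $\varphi$ is
orthogonal to $L_S$. It follows that $\F$ spans $L_S$.
\end{proof}

For a family $\F$ and a set $D\subseteq V$, let $\Gamma(\F,D)$ be the bipartite
graph with sides $\F$ and $D$ in which $A$ is adjacent to $v$ if $v\in A$.

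\begin{lem}[Matching Lemma]\label{lem:matching}
Let $\F$ be an independent family with span $U$, and let $D\subseteq V$. Then
$\dim U|_D$ equals the size of a maximum matching in $\Gamma(\F,D)$.
\end{lem}

\begin{proof}
A nonzero $k\times k$ minor of the matrix $(\alpha_A(v))_{A\in\F,\,v\in D}$ gives
a matching of size $k$. Conversely, suppose that $A_1,\dots,A_k\in\F$ are matched
onto a $k$-set $R\subseteq D$. Let $\F'$ be an independent family of subsets of
$V\setminus R$ that spans $L_{V\setminus R}$.

Consider a subfamily of $\{A_1,\dots,A_k\}\cup\F'$ consisting of $i$ of the sets
$A_1,\dots,A_k$ and $j$ members of $\F'$, where $i+j\ge1$. If $j=0$, then it
covers at least $i+d$ vertices because $\F$ is independent. If $j\ge1$, then it
covers at least $i$ vertices of $R$ and at least $j+d$ vertices outside $R$. By
Lemma \ref{lem:Whiteley}, the family $\{A_1,\dots,A_k\}\cup\F'$ is independent.
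Thus the span of $A_1,\dots,A_k$ meets $L_{V\setminus R}$ trivially, and
(\ref{eq:restrict}) gives $\dim U|_D\ge\dim U|_R=k$.
\end{proof}

\begin{lem}\label{lem:outside}
Let $\F$ be an independent family with span $U$, let $C\subseteq V$, and let $A$
be an $s$-set with $\alpha_A\in (U+L_C)\setminus U$. Then
$\dim U|_{A\setminus C}=|A\setminus C|$.
\end{lem}

\begin{proof}
The family $\F\cup\{A\}$ is independent, and its span has the same restriction to
$V\setminus C$ as $U$. By the Matching Lemma, a maximum matching of
$\Gamma(\F,V\setminus C)$ cannot be enlarged by using $A$. It therefore covers
every vertex of $A\setminus C$. Now apply the Matching Lemma with
$D=A\setminus C$.
\end{proof}

\section{Stresses along a saturation process}\label{sec:Stresses}

In this section we reduce our lower bounds to statements about sequences of
$s$-sets.

\begin{defi}
A \emph{stress} is a symmetric $V\times V$ real matrix with zero diagonal all of
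whose rows lie in $L$.
\end{defi}

For $\alpha,\beta\in L$ put $\alpha\cdot\beta:=\alpha\beta^T+\beta\alpha^T$. If
$A$ and $B$ are disjoint, $\alpha\in L_A$, and $\beta\in L_B$, then
$\alpha\cdot\beta$ is a stress supported on the edges between $A$ and $B$.

\begin{lem}\label{lem:dimension}
The space of stresses has dimension $\binom n2-\rho(n,s)$.
\end{lem}

\begin{proof}
The symmetric matrices with rows in $L$ form a space of dimension
$\binom{n-d+1}{2}$. Given $v\in V$, choose $s$-sets $A$ and $A'$ with
$A\cap A'=\{v\}$. The only nonzero diagonal entry of $\alpha_A\cdot\alpha_{A'}$ is
the one at $v$. Hence the $n$ conditions on the diagonal are independent, and the
dimension is $\binom{n-d+1}{2}-n=\binom n2-dn+\binom d2$.
\end{proof}

\begin{defi}\label{def:record}
A \emph{record} is a sequence $(A_j,B_j)$, $1\le j\le n-d$, of pairs of subsets of
$V$ such that
\begin{itemize}
\item[(i)] $|A_j|=s$, $|B_j|=t-1$, and $A_j\cap B_j=\emptyset$; and
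\item[(ii)] the vectors $\alpha_j:=\alpha_{A_j}$ form a basis of $L$.
\end{itemize}
Let $U_j$ be the span of $\alpha_1,\dots,\alpha_j$, with $U_0=(0)$, and put
\[
p_j:=\dim(U_{j-1}\cap L_{B_j}).
\]
The \emph{cost} of the record is $\sum_{j=1}^{n-d}(u-p_j)$.
\end{defi}

Since $\dim L_{B_j}=u$, every term of this sum is nonnegative. We may therefore
bound the cost from below by any partial sum.

\begin{prop}\label{prop:cost}
For every weakly $K_{s,t}$-saturated graph $G=(V,E)$ there is a record whose cost
is at most $|E|-\rho(n,s)$.
\end{prop}

\begin{proof}
Fix a saturation process. For each added edge, list a triple $(A,B,y)$, where $A$
and $B$ are the sides of a new copy of $K_{s,t}$ containing that edge, $|A|=s$,
$|B|=t$, and $y$ is the endpoint of the edge in $B$. Call these triples
\emph{actual}. After them, append further triples $(A,B,y)$, with $A$ and $B$
disjoint sets of sizes $s$ and $t$ and $y\in B$, until the vectors $\alpha_A$ span
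$L$. Call a triple \emph{new} if its vector $\alpha_A$ is not in the span of the
vectors of the earlier triples. The pairs $(A,B\setminus\{y\})$ of the new
triples, taken in order, form a record $(A_j,B_j)$.

We assign stresses to the triples in two ways.
\begin{enumerate}
\item[1.] An actual triple $(A,B,y)$ receives one stress $\alpha_A\cdot\beta$,
where $\beta\in L_B$ and $\beta(y)\neq0$. This stress is nonzero on the added
edge.
\item[2.] The $j$th new triple receives the $u-p_j$ stresses $\alpha_j\cdot\beta$,
where $\beta$ runs through a basis of a complement of $U_{j-1}\cap L_{B_j}$ in
$L_{B_j}$.
\end{enumerate}
We claim that all these stresses are linearly independent. Suppose they satisfy a
nontrivial relation, and consider the last triple one of whose stresses has a
nonzero coefficient.

Assume first that this triple is actual and that its stress of the first kind has
a nonzero coefficient. Let $e$ be the corresponding added edge. Every other stress
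in the relation is supported on edges that were present before $e$ was added.
Evaluating the relation at $e$ gives a contradiction.

Otherwise the triple is new, say the $j$th new one, and the relation says that
$\alpha_j\cdot\beta$, for some $\beta\notin U_{j-1}$, is a sum of matrices
$\alpha\cdot\beta'$ with $\alpha\in U_{j-1}$. Neither $\alpha_j$ nor $\beta$ lies
in $U_{j-1}$, so there is a vector $\varphi\in\R^V$ orthogonal to $U_{j-1}$ but
orthogonal to neither of them. The functional $M\mapsto\varphi^TM\varphi$ vanishes
on each $\alpha\cdot\beta'$ and not on $\alpha_j\cdot\beta$. This contradiction
proves the claim.

There are $\binom n2-|E|$ actual triples. Hence, by Lemma \ref{lem:dimension},
\[
\binom n2-|E|+\sum_{j=1}^{n-d}(u-p_j)\ \le\ \binom n2-\rho(n,s). \qedhere
\]
\end{proof}

\begin{rem}
The trivial estimate $p_j\le j-1$ shows that every record has cost at least
$\binom{u+1}{2}$. This is the lower bound of Proposition \ref{prop:KMM}. The
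improvements below come from the disjointness of $A_j$ and $B_j$.
\end{rem}

\section{The construction}\label{sec:Construction}

Call a set $S$ of vertices of a graph \emph{heavy} if at least $t-1$ vertices are
adjacent to all vertices of $S$. Every step of our saturation process is an
instance of the following observation.

\begin{lem}\label{lem:heavy}
Let $S$ be heavy, and let $z$ be a vertex with at least $d$ neighbors in $S$. Then
each missing edge between $z$ and $S\setminus\{z\}$ creates a new copy of
$K_{s,t}$ when added.
\end{lem}

\begin{proof}
Let $y\in S\setminus\{z\}$ be nonadjacent to $z$. One side of the copy consists of
$y$ and $d$ neighbors of $z$ in $S$. The other consists of $z$ and $t-1$ common
neighbors of $S$. These common neighbors lie outside $S$, and they differ from $z$
because they are adjacent to $y$.
\end{proof}

Write $u=qd+b$ with $q\ge0$ and $1\le b\le d$. This is the number $b$ of
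Theorem \ref{thm:general}.

\begin{prop}\label{prop:upper}
If $n\ge3t-3$, then $\wsat(n,K_{s,t})\le\rho(n,s)+f$, where
\[
f:=\binom{q+1}{2}d^2+qd(b+1)+b^2=\frac{(t-s)(t+1)}{2}-\frac{b(s+1-b)}{2}.
\]
\end{prop}

\begin{proof}
Partition $V$ into sets $C_0$, $Y_1,\dots,Y_q$, $T$, $Z$, $R_0,R_1,\dots,R_q$,
where
\[
|C_0|=|T|=d+b,\qquad |Z|=d,\qquad |Y_i|=d,\quad |R_i|=d+b-1\quad(1\le i\le q),
\]
and $R_0$ contains the remaining vertices. Put
\[
C:=C_0\cup Y_1\cup\dots\cup Y_q,\qquad O:=T\cup R_0\cup R_1\cup\dots\cup R_q.
\]
Then $|C|=t-1$. The partition exists since
$|T|+|Z|+q(d+b-1)\le 2d+b+2qd\le2(t-1)$. Moreover,
$|O|\ge d+b+qd=t-1$. Fix an $s$-subset $T_1$ of $T$. Let $G$ be the graph with the
following edges:
\begin{itemize}
\item all edges between two different sets among $C_0,Y_1,\dots,Y_q$;
\item all edges between $T$ and $C_0$, and all edges between $T_1$ and
$Y_1\cup\dots\cup Y_q$;
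\item the edges of a clique on $s$ vertices of $C_0$;
\item $d$ edges from each vertex of $R_0$ to $C_0$, from each vertex of $R_i$ to
$Y_i$ ($1\le i\le q$), and from each vertex of $Z$ to $T$.
\end{itemize}
The number of edges is
\[
\binom q2d^2+qd(d+b)+(d+b)^2+qds+\binom s2+d\,(n-qd-2d-2b),
\]
which simplifies to $dn-\binom d2+f$. We now complete $G$ in four steps, each time
using Lemma \ref{lem:heavy}.

\smallskip\noindent{\bf Step 1:}
The set $C_0$ is heavy, with the $t-1$ common neighbors
$T\cup Y_1\cup\dots\cup Y_q$. Each vertex of the $s$-clique has $d$ neighbors in
$C_0$, so we may join it to the rest of $C_0$. After that every vertex of $C_0$
has at least $d$ neighbors in $C_0$, and we make $C_0$ a clique. We also join
$R_0$ completely to $C_0$.

\smallskip\noindent{\bf Step 2:}
Let $1\le i\le q$ and $v\in C_0$. The set $Y_i\cup\{v\}$ is heavy: its common
neighbors include $C_0\setminus\{v\}$, $T_1$, and the sets $Y_j$ with $j\ne i$,
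which together have
\[
(d+b-1)+(d+1)+(q-1)d=t-1
\]
vertices. Hence we may join $R_i$ completely to $C_0$. Now $C_0\cup Y_i$ is heavy,
by the same count with $R_i$ in place of $C_0\setminus\{v\}$. Once this is done
for all $i$, every vertex of $O$ has at least $d$ neighbors in $C_0$. We may
therefore join $O$ completely to $C$.

\smallskip\noindent{\bf Step 3:}
Since $|C|=t-1$, the set $O$ is heavy, and we join $Z$ completely to $O$. Since
$|O|\ge t-1$, the set $C\cup Z$ is then heavy. Every vertex of $C$ has at least
$d$ neighbors in $C$, so we may join it to the rest of $C\cup Z$.

\smallskip\noindent{\bf Step 4:}
Finally, $O\cup Z$ is heavy, with common neighbors $C$. Each vertex of $O$ has the
$d$ neighbors $Z$ in this set, and each vertex of $Z$ has at least $d$ neighbors
in $O$. Thus $O\cup Z$ can be made a clique, and the graph is complete.
\end{proof}

\begin{rem}
Another form of the constant is
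$f=\binom{u+1}{2}+\sum_{i=1}^{u-1}\langle i\rangle$, where
$\langle i\rangle\in\{1,\dots,d\}$ is congruent to $i$ modulo $d$. The upper bound
of Proposition \ref{prop:KMM} has $d$ in place of each $\langle i\rangle$. It is
therefore not tight whenever $s\ge3$ and $t\ge s+2$.
\end{rem}

\section{The range $t\le 2s$}\label{sec:Exact}

In this section we assume that $u\le s$. If $u\le d$, then $q=0$ and $b=u$. If
$u=d+1$, then $q=b=1$. In both cases $f=u^2$. In view of
Propositions \ref{prop:cost} and \ref{prop:upper}, Theorem \ref{thm:exact} is a
consequence of the following statement.

\begin{theo}\label{thm:costExact}
If $t\le2s$, then every record has cost at least $u^2$.
\end{theo}

Fix a record, and for $0\le j\le n-d$ put
\[
a_j:=\max\{\dim(U_j\cap L_C)\ :\ C\subseteq V,\ |C|=t-1\}.
\]
Then $a_0=0$, $a_{n-d}=u$, and $a_j-a_{j-1}\in\{0,1\}$. Call the index $j$
\emph{rising} if $a_j>a_{j-1}$, and \emph{level} otherwise. Thus $a_{j-1}$ is the
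number of rising indices smaller than $j$.

\begin{lem}\label{lem:Mantel}
If $j$ is level, then $p_j$ is at most the number of rising indices smaller than
$j$. If $j$ is rising, then $p_j$ is at most the number of level indices smaller
than $j$.
\end{lem}

\begin{proof}
The first assertion holds because $p_j\le a_{j-1}$ by the definition of $a_{j-1}$.

Let $j$ be rising, and write $U=U_{j-1}$, $A=A_j$, and $a=a_{j-1}$. Choose $C$ with
$|C|=t-1$ and $\dim(U_j\cap L_C)=a+1$. Then $W:=U\cap L_C$ has dimension $a$, and
$\alpha_j\in U+L_C$. Let $i=|A\cap C|$. By Lemma \ref{lem:outside},
\[
\dim U|_{A\setminus C}=s-i.
\]
The vectors of $W$ vanish on $A\setminus C$. Those that also vanish on $A\cap C$
lie in $L_{C\setminus A}$, which has dimension $(u-i)_+$. Therefore
\[
\dim U|_A\ \ge\ \dim U|_{A\setminus C}+\dim W|_{A\cap C}
\ \ge\ (s-i)+a-(u-i)_+\ \ge\ a,
\]
where the last inequality uses $u\le s$ and $i\le s$. Since $B_j$ is disjoint from
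$A$, every vector of $U\cap L_{B_j}$ vanishes on $A$. Hence
$p_j\le\dim U-\dim U|_A\le j-1-a$, and $j-1-a$ is the number of level indices
smaller than $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:costExact}]
Let $N$ be the last rising index. Among $1,\dots,N$ there are $u$ rising indices
and $N-u$ level ones. By Lemma \ref{lem:Mantel}, the sum $p_1+\dots+p_N$ is at
most the number of pairs consisting of one index of each kind, which is $u(N-u)$.
Thus the cost is at least
\[
\sum_{j=1}^N(u-p_j)\ \ge\ uN-u(N-u)=u^2. \qedhere
\]
\end{proof}

\section{Arbitrary $t$}\label{sec:General}

The upper bound of Theorem \ref{thm:general} is Proposition \ref{prop:upper}. By
Proposition \ref{prop:cost}, the lower bound follows from the next result.

\begin{theo}\label{thm:costGeneral}
Every record has cost at least $\frac{(t-s)(t+1)}{2}-(s-1)^2$.
\end{theo}

Fix a record. We use only its first $t$ pairs, which exist since $n-d\ge t$. For
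$1\le j\le t$, put
\[
\lambda_j:=\dim U_{j-1}|_{V\setminus B_j}\qquad\mbox{and}\qquad
\sigma_j:=s-\lambda_j.
\]
By (\ref{eq:restrict}) we have $p_j=j-1-\lambda_j$, so $u-p_j=t-j+1-\sigma_j$. The
cost is therefore at least
\begin{equation}\label{eq:savings}
\sum_{j=1}^t(u-p_j)=\binom{t+1}{2}-\sum_{j=1}^t\sigma_j.
\end{equation}
We bound the last sum by charging it to vertices. Let $\delta_j(v)$ be the number
of indices $i<j$ with $v\in A_i$.

\begin{lem}\label{lem:charge}
For every $j\le t$,
\[
\sigma_j\ \le\ \sum_{v\in A_j}\Big(1-\frac{\delta_j(v)}{d}\Big)_+.
\]
\end{lem}

\begin{proof}
In the graph $\Gamma(\{A_1,\dots,A_{j-1}\},A_j)$, give each edge at a vertex
$v\in A_j$ the weight $1/\max\{d,\delta_j(v)\}$. The total weight at $v$ is
$\min\{1,\delta_j(v)/d\}$. An earlier set $A_i$ differs from $A_j$, so it meets
$A_j$ in at most $d$ vertices, and the total weight at $A_i$ is at most $1$. The
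weights thus form a fractional matching. Since the graph is bipartite, it has a
matching of size at least $\sum_{v\in A_j}\min\{1,\delta_j(v)/d\}$. As
$A_j\subseteq V\setminus B_j$, the Matching Lemma shows that $\lambda_j$ is at
least this sum. The assertion follows because $|A_j|=s$.
\end{proof}

\begin{lem}\label{lem:window}
For every $M\subseteq V$, the sum of $\sigma_j$ over any set of indices $j\le t$
with $A_j\subseteq M$ is at most $s|M|/2$.
\end{lem}

\begin{proof}
For a fixed vertex $v$, the numbers $\delta_j(v)$ with $v\in A_j$ are distinct
nonnegative integers. So the total contribution of $v$ to the bounds of
Lemma \ref{lem:charge} is at most $\sum_{i=0}^{d-1}(1-i/d)=s/2$. Now sum over
$v\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:costGeneral}]
Let $k\le t$ be the last index with $\sigma_k>0$. It exists because $\sigma_1=s$.
Then $\lambda:=\lambda_k\le d$. By the Matching Lemma and K\"onig's theorem, the
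graph $\Gamma(\{A_1,\dots,A_{k-1}\},V\setminus B_k)$ has a vertex cover of size
$\lambda$. In other words, there are sets $X\subseteq V\setminus B_k$ and
$I\subseteq\{1,\dots,k-1\}$ with $|X|+|I|=\lambda$ such that
\[
A_j\subseteq B_k\cup X\qquad\mbox{for all } j<k\mbox{ with } j\notin I.
\]
By Lemma \ref{lem:window}, these indices $j$ contribute at most $s(t-1+|X|)/2$ to
$\sum_j\sigma_j$. Each index in $I$ contributes at most $s$, the index $k$
contributes $s-\lambda$, and the later indices contribute at most $0$. Hence
\[
\sum_{j=1}^t\sigma_j\ \le\ \frac{s(t-1)}{2}+s\lambda+(s-\lambda)
\ =\ \frac{s(t+1)}{2}+d\lambda\ \le\ \frac{s(t+1)}{2}+d^2.
\]
Substituting this into (\ref{eq:savings}) completes the proof.
\end{proof}

The graphs of Section \ref{sec:Construction} are optimal when $t\le2s$ and when
$s=2$. We conjecture that they are always optimal.

\begin{conj}\label{conj:exact}
For all $2\le s<t$ and $n\ge3t-3$, the upper bound of Theorem \ref{thm:general} is
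attained.
\end{conj}

By Proposition \ref{prop:cost}, it would suffice to show that every record has
cost at least $f$. By the Matching Lemma, this is a purely combinatorial statement
about matchings in set systems.

\end{document}
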